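# Quantum embedding of two-phonon spin/phonon coupling in molecular magnets: error bounds and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular spin qubits relax through one-phonon and two-phonon (Raman) processes. Younas *et al.* showed that the linear spin/phonon coupling can be projected onto a few collective modes without changing the Redfield dynamics. The quadratic coupling is in general a matrix of full rank, and it admits no such projection. We give an embedding that includes it. The leading $r$ singular vectors of the quadratic coupling become primary modes, and the remainder is replaced by a Gaussian bath that restores the two-phonon spectral density. The embedding is exact in Redfield theory for every $r$ and every temperature. To all orders in the coupling, its trace-norm error is $O(r^{-1/2})$, with a constant that is independent of the number of phonons. No projection with a Gaussian remainder has a better worst-case rate. We also construct a finite Hamiltonian with $O(\varepsilon^{-3})$ modes in total that reproduces the spin dynamics to accuracy $\varepsilon$, and prove that models of this kind need at least of order $\varepsilon^{-1}/\ln^4(1/\varepsilon)$ modes. The cost of compressing Raman coupling is therefore polynomial in $1/\varepsilon$, whereas that of linear coupling is logarithmic.

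## I. Introduction

The lifetime of a molecular spin qubit is limited by hundreds of intramolecular vibrations and, in a crystal, by a continuum of phonons. Younas, Zhang, Piryatinski and Bittner [1] used a singular value decomposition (SVD) to collect the linear coupling of a spin-1/2 into three primary modes. Their construction follows earlier effective-mode schemes [2,3]. For VOPc(OH)₈ they found that the projected and full descriptions give the same $T_1$ in second-order Redfield theory with classical spectral densities. They named the neglect of higher-order phonon processes as one reason for the disagreement with experiment. Dmitriev *et al.* [4] later found that, in the same molecule, the second derivatives of the $g$-tensor contribute about two orders of magnitude more to the relaxation tensor than the first derivatives.

Several methods treat quadratic coupling. Effective modes have been combined with quadratic vibronic models [5,6], and sparse regression has been used to select important mode pairs [7]. Dissipaton and pseudomode methods treat nonlinear functions of a given collective coordinate non-perturbatively [8–10], and show that golden-rule rates can fail [8]. These methods leave open how many collective coordinates a general quadratic coupling requires. At the other extreme, a bath of infinitely many independent, weakly coupled components is effectively Gaussian [11,12]. That limit does not cover a molecule in which some motions couple strongly.

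Rigorous mode counts are available for linear coupling. At fixed time and bandwidth, a number of modes logarithmic in $1/\varepsilon$ suffices [13,14], and there are refined results for long times [15]. The underlying error estimates [16,17] compare two Gaussian environments. They do not apply to a quadratic force, which is not Gaussian. We know of no earlier bound on the number of modes, independent of the size of the bath, for a general quadratic coupling.

Here we prove such bounds from above and from below. Two ideas are borrowed from classical probability. A Gaussian quadratic form splits into a few large eigenvalues and a nearly normal remainder [18], and integration by parts controls the non-normality through an operator norm [19]. We carry these ideas over to real-time quantum dynamics, in which the spin acts back on the phonons and the spin operators do not commute.

Section II defines the embedding and derives two tools. Section III proves the error bound, the finite-mode construction and the lower bounds. Section IV summarises the results and their limits. The work is entirely analytical.

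## II. Theory

### A. Spin–vibrational Hamiltonian

We set $\hbar=1$. The spin has dimension $d$, and its Hamiltonian $H_s$ has spectral width $\Delta_s$. The bath Hamiltonian $H_b$ describes finitely many harmonic modes, initially in the thermal state $\rho_b$ at inverse temperature $\beta\in(0,\infty]$. The initial state is $\rho_s\otimes\rho_b$, with $\rho_s$ arbitrary.

Each normal coordinate $y_j$ is scaled to unit thermal variance. Its correlation function is then $c_{\omega_j}(u)$, where

$$c_\omega(u)=\cos\omega u-i\theta_\omega\sin\omega u,\qquad \theta_\omega=\tanh(\beta\omega/2). \tag{1}$$

The spin depends on $N$ coordinates $q=Wy$, with $W$ real and $WW^T=1$. The choice $W=1$ describes an isolated molecule. A rectangular $W$ describes molecular coordinates that are broadened by a lattice. The matrix

$$c(u)=\langle q(u)q(0)^T\rangle_b=W\,\mathrm{diag}(c_{\omega_j}(u))\,W^T$$

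is symmetric and satisfies $c(0)=1$ and $\|c(u)\|\le1$.

Expanding the spin Hamiltonian to second order in the displacements gives

$$H=H_s+H_b+V,\qquad V=\sum_{\alpha=1}^n S_\alpha B_\alpha,\qquad B_\alpha=g_\alpha\cdot q+\tfrac12\left(q^TG_\alpha q-\operatorname{tr}G_\alpha\right). \tag{2}$$

The $S_\alpha$ are Hermitian with $\|S_\alpha\|\le1$, the $g_\alpha$ are real vectors, and the $G_\alpha$ are real symmetric matrices. The thermal mean of the coupling has been absorbed in $H_s$. Reference [1] treats $G_\alpha=0$.

Write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. For a final time $t$, define

$$\gamma_\alpha^2=|g_\alpha|^2+\|G_\alpha\|_F^2,\quad \gamma=\sum_\alpha\gamma_\alpha,\quad \sigma=\sum_\alpha\|G_\alpha\|,\quad \tau=\max_{0\le u\le t}\int_0^t\|c(u-v)\|\,dv. \tag{3}$$

Thus $\sigma\le\gamma$ and $\tau\le t$. Since $\langle B_\alpha^2\rangle_b\le\gamma_\alpha^2\le2\langle B_\alpha^2\rangle_b$, the quantity $\gamma$ measures the thermal fluctuation of the local spin Hamiltonian. If $\|c\|$ is integrable, $\tau$ is bounded by a correlation time.

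The Hamiltonian changes the phonon number $\hat N$ by at most two, with matrix elements at most linear in $\hat N$. By the commutator theorem [20], it is essentially self-adjoint and its propagator preserves the domain of each power of $\hat N$, with at most exponential growth in time. Spin operators commute with $\hat N$. These facts justify the commutations and differentiations below. Their size-dependent constants never enter our estimates.

### B. Decomposition

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of the $nN\times N$ matrix formed by stacking $G_1,\dots,G_n$. Their squares sum to at most $\gamma^2$, so

$$\lambda_{r+1}\le\gamma/\sqrt{r+1}. \tag{4}$$

Let $\mathcal V$ be spanned by $g_1,\dots,g_n$ and the first $r$ right singular vectors. Let $P$ be any orthogonal projector whose range contains $\mathcal V$, and put

$$Q=1-P,\qquad G_\alpha^P=PG_\alpha P,\qquad R_\alpha=G_\alpha-G_\alpha^P=QG_\alpha+PG_\alpha Q.$$

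The two terms of $R_\alpha$ have orthogonal ranges, and $\|G_\alpha Q\|\le\lambda_{r+1}$. Hence

$$\|R_\alpha\|\le\sqrt2\,\lambda_{r+1},\qquad \|G_\alpha^P\|_F^2+\|R_\alpha\|_F^2=\|G_\alpha\|_F^2. \tag{5}$$

For the smallest choice of $P$, replacing $G_\alpha$ by $G^P_\alpha$ leaves a coupling that involves at most $n+r$ linear combinations of the displacements. An orthogonal change of mass-weighted coordinates then gives the structure of Ref. [1]. The spin couples to these *primary* modes, and the *residual* modes couple bilinearly to the primary ones only.

The remainder $R_\alpha$ cannot simply be dropped, because its Frobenius norm need not be small. For two families of symmetric matrices, define

$$C[A,A']_{\alpha\alpha'}(u)=\tfrac12\operatorname{tr}\!\left[A_\alpha c(u)A'_{\alpha'}c(u)\right],\qquad C[A]=C[A,A].$$

By Wick's theorem,

$$\langle B_\alpha(u)B_{\alpha'}(0)\rangle_b=g_\alpha^Tc(u)g_{\alpha'}+C[G]_{\alpha\alpha'}(u). \tag{6}$$

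The **embedded model** has the quadratic couplings $G^P_\alpha$, together with independent Gaussian forces on the $S_\alpha$ whose correlation function is

$$K=C[G]-C[G^P]=C[R]+X,\qquad X=C[R,G^P]+C[G^P,R]. \tag{7}$$

The term $C[R]$ describes an ordinary thermal bath. Indeed, Eq. (1) gives

$$c_\omega c_{\omega'}=p_+c_{\omega+\omega'}+p_-c_{|\omega-\omega'|},\qquad p_\pm=\tfrac12(1\pm\theta_\omega\theta_{\omega'})\ge0. \tag{8}$$

So $C[R]$ is generated by modes of frequency $|\omega_j\pm\omega_l|$, coupled linearly to $S_\alpha$ with strength $\sqrt{p_\pm/2}\,(W^TR_\alpha W)_{jl}$. A mode of zero frequency means the limit $\omega\to0$ of Eq. (1), which is a static classical Gaussian variable.

The cross term $X$ vanishes if $P$ commutes with $c(u)$, because $PR_\alpha P=0$. Otherwise the spectral density of $K$ can be negative at some frequencies, as happens for unphysical pseudomodes [21]. We therefore define the dynamics through the influence functional.

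Let $\mathcal C$ be the contour $0\to t\to0$, with signed measure $du$ and ordering $\mathcal T$. We write $c(u,v)$ and $K(u,v)$ for contour-ordered correlation functions. For a spin unitary $O$ and an insertion $Y$, set, in the interaction picture,

$$\langle\!\langle Y\rangle\!\rangle=\operatorname{tr}\Big\{\mathcal T\Big[e^{-i\int_{\mathcal C}V(u)du}\;e^{-\frac12\sum_{\alpha\alpha'}\iint_{\mathcal C}K_{\alpha\alpha'}(u,v)S_\alpha(u)S_{\alpha'}(v)}\;O(t)\,Y\Big]\rho_s\otimes\rho_b\Big\}. \tag{9}$$

The first exponential stands for the exact propagators. The second is defined by its power series, which converges absolutely because the $S_\alpha$ are bounded. Limits in $K$, including the static limit, may be taken term by term. When $K$ belongs to a thermal bath, this factor is the exact result of tracing that bath out [22].

The reduced spin state is defined by $\operatorname{tr}[O\rho(t)]=\langle\!\langle1\rangle\!\rangle$. We denote it by $\rho(t)$ for the full model $(G,0)$ and by $\rho_P(t)$ for the embedded model $(G^P,K)$.

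### C. Integration by parts and a bound on the force

The gradient of the coupling is the operator-valued vector

$$F=\nabla_qV=\sum_\alpha S_\alpha(g_\alpha+G_\alpha q).$$

**Lemma 1.** Let $\ell$ be linear in the bath coordinates, and let $Y$ be a product of spin operators and bath coordinates. Then

$$\langle\!\langle \ell(u)Y\rangle\!\rangle=\langle\!\langle\text{contractions of }\ell(u)\text{ with }Y\rangle\!\rangle-i\int_{\mathcal C}dv\,\langle\mathcal T\ell(u)q(v)^T\rangle_b\,\langle\!\langle F(v)Y\rangle\!\rangle. \tag{10}$$

*Proof.* We use Gaudin's argument [23] in each order in $K$. Place an annihilation operator $a$ of frequency $\omega$ at $u$, and call the resulting trace $Z$. Commute $a$ to the right, use $a\rho_b=e^{-\beta\omega}\rho_ba$ and cyclicity, and continue until it returns to $u$.

Let $Z_<$ and $Z_>$ be the commutator terms from the earlier and later parts of the contour. Then $Z=Z_<+e^{-\beta\omega}(Z_>+Z)$, so

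$$Z=\langle aa^\dagger\rangle_bZ_<+\langle a^\dagger a\rangle_bZ_>.$$

These are the weights in a contour-ordered contraction. The commutator with a propagator inserts $-i\int dv\,[a,V(v)]$, and $[a,V(v)]=[a,q(v)]\cdot F(v)$. Creation operators are treated in the same way, moving to the left. ∎

The next lemma controls the back-action of the spin. Let $\Psi_0$ purify $\rho_s\otimes\rho_b$. Let $\Psi$ be obtained from $\Psi_0$ by propagating with $H$ along part of $\mathcal C$, starting from either end, and inserting $m$ spin operators of norm at most one. We write $\|F\Psi\|^2=\sum_k\|F_k\Psi\|^2$. The Hamiltonian may include additional, linearly coupled thermal modes, provided that their squared couplings are counted in $\gamma_\alpha^2$.

**Lemma 2.** We have $\|F\Psi\|\le2^{m/2}\,\Xi$, where $\Xi$ may be taken as

- (a) $\gamma e^{4\sigma t}$, in all cases;
- (b) $2\gamma$, if $\sigma\tau\le1/8$;
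- (c) $\gamma+2\sigma\sqrt{D_*}$, if $\beta<\infty$ and $\beta\sigma\le1/4$, where $D_*=\ln d+\tfrac32\beta\Delta_s+3\beta\gamma+18\beta^2\gamma^2$.

*Proof.* (a), (b). Let $\phi(u)=\|F(u)\Psi(u)\|$ along the propagation. Commute $q(u)$ through all propagators until it acts on $\Psi_0$. The commutator $[q(u),q(v)^T]$ is a numerical matrix of norm at most $2\|c(u,v)\|$, and $\|(g_\alpha+G_\alpha q)\Psi_0\|\le\gamma_\alpha$. Therefore

$$\phi(u)\le\gamma+2\sigma\int^{u}\|c(u,v)\|\,\phi(v)\,|dv|.$$

The contour has length $2t$, so Grönwall's inequality gives (a). Also $\sup\phi\le\gamma+4\sigma\tau\sup\phi$, which gives (b).

(c) A spin operator of norm at most one is an average of two unitaries. By convexity we may assume that all insertions are unitary. Let $D$ be the relative entropy of the spin–bath state with respect to $(1/d)\otimes\rho_b$. Initially $D\le\ln d$, and spin unitaries leave $D$ unchanged. Between insertions the total entropy and energy are conserved, so $D+\beta\langle H_s+V\rangle$ is constant.

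By monotonicity, the joint distribution of all the commuting bath coordinates has relative entropy at most $D$ with respect to the standard Gaussian. Talagrand's inequality [24] states that such a distribution is the law of $z+\xi$, where $z$ is standard Gaussian and $\mathbb E|\xi|^2\le2D$. Expanding the quadratic function $B_\alpha$ about $z$ and using Cauchy–Schwarz gives

$$\|F\Psi\|\le\gamma+\sigma\sqrt{2D},\qquad |\langle V\rangle|\le\sum_\alpha\mathbb E|B_\alpha|\le\gamma(1+\sqrt{2D})+\sigma D. \tag{11}$$

Since $\beta\gamma\sqrt{2D}\le D/12+6\beta^2\gamma^2$, we obtain

$$\beta|\langle V\rangle|\le D/3+b,\qquad b=\beta\gamma+6\beta^2\gamma^2.$$

If one stretch of propagation takes $D$ to $D'$, the conservation law gives $D'\le D+\beta\Delta_s+(D+D')/3+2b$. Equivalently, $D'+A\le2(D+A)$ with $A=\tfrac32\beta\Delta_s+3b$. After $m+1$ stretches, $D\le2^{m+1}D_*$. The first part of Eq. (11) now gives (c). ∎

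In cases (b) and (c), $\Xi$ does not grow with time. Case (c) requires no damping, only that the quadratic coupling be smaller than $k_BT/4$.

## III. Results

### A. Spin dynamics with projected modes

The size of the cross term is measured by

$$\kappa=\tfrac12\sum_{\alpha\alpha'}\iint_{\mathcal C}|X_{\alpha\alpha'}(u,v)|\,|du|\,|dv|.$$

Equation (5) and Cauchy–Schwarz give $|X_{\alpha\alpha'}|\le\frac12\gamma_\alpha\gamma_{\alpha'}\|c\|^2$. Hence $\kappa\le\gamma^2\tau t$, and $\kappa=0$ if $P$ commutes with $c$.

**Theorem 1.** For every $r$ and every temperature, the embedded model has the same second-order Redfield tensor as the full model. To all orders in the coupling,

$$\|\rho(t)-\rho_P(t)\|_1\;\le\;8\sqrt2\,n\,\Xi^2\tau^2t\,e^{2\kappa}\,\lambda_{r+1}\;\le\;\frac{8\sqrt2\,n\,\gamma\,\Xi^2\tau^2t\,e^{2\kappa}}{\sqrt{r+1}}. \tag{12}$$

*Proof.* In both models the forces have zero mean. By Eqs. (6) and (7) they have the same two-point functions, and these determine the Redfield tensor.

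For the bound, interpolate at fixed two-point function. For $0\le\mu\le1$, use Eq. (9) with

$$G^\mu=G^P+\mu R,\qquad K^\mu=C[G]-C[G^\mu]=(1-\mu^2)C[R]+(1-\mu)X. \tag{13}$$

The endpoints are the embedded and the full model. We have $\partial_\mu K^\mu=-C[R,G^\mu]-C[G^\mu,R]$. The two terms are exchanged by $(u,\alpha)\leftrightarrow(v,\alpha')$. With repeated indices summed, it follows that

$$\partial_\mu\langle\!\langle1\rangle\!\rangle=-\frac i2\int_{\mathcal C}du\,\langle\!\langle S_\alpha(u)\,(q^TR_\alpha q-\operatorname{tr}R_\alpha)(u)\rangle\!\rangle+\iint_{\mathcal C}C[R,G^\mu]_{\alpha\alpha'}(u,v)\,\langle\!\langle S_\alpha(u)S_{\alpha'}(v)\rangle\!\rangle. \tag{14}$$

Apply Lemma 1 to one factor $q(u)$. Its contraction with the other factor cancels $\operatorname{tr}R_\alpha$, leaving an insertion of $F(v)$. Now apply Lemma 1 to the second factor $q(u)$. It either contracts with $F(v)$ or produces another insertion $F(w)$. Thus

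$$\begin{aligned}\tfrac12\langle\!\langle S_\alpha(u)(q^TR_\alpha q-\operatorname{tr}R_\alpha)(u)\rangle\!\rangle=&-i\int_{\mathcal C}dv\,C[R,G^\mu]_{\alpha\alpha'}(u,v)\langle\!\langle S_\alpha(u)S_{\alpha'}(v)\rangle\!\rangle\\&-\tfrac12\iint_{\mathcal C}dv\,dw\,\langle\!\langle S_\alpha(u)F(v)^Tc(v,u)R_\alpha c(u,w)F(w)\rangle\!\rangle.\end{aligned}$$

The first term on the right cancels the last term of Eq. (14). This leaves the exact identity

$$\partial_\mu\langle\!\langle1\rangle\!\rangle=\frac i2\iiint_{\mathcal C}du\,dv\,dw\,\langle\!\langle S_\alpha(u)\,F(v)^Tc(v,u)R_\alpha c(u,w)F(w)\rangle\!\rangle. \tag{15}$$

To estimate it, represent $(1-\mu^2)C[R]$ by thermal modes as in Eq. (8). Their squared couplings to $S_\alpha$ sum to $\frac12(1-\mu^2)\|R_\alpha\|_F^2$. By Eq. (5), the enlarged Hamiltonian has no larger $\gamma_\alpha$ than the original one. It also has no larger $\sigma$, because $G^\mu=(1-\mu)PGP+\mu G$. Lemma 2 therefore applies with the same $\Xi$.

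Next expand the factor containing $(1-\mu)X$. Its term of order $j$ has total weight at most $\kappa^j/j!$ and inserts $2j$ spin operators. Each resulting integrand has the form

$$\sum_{kl}M_{kl}\langle F_k\Psi_L|\,U\,|F_l\Psi_R\rangle,\qquad \|U\|\le1,\qquad \|M\|\le\|c(v,u)\|\,\|R_\alpha\|\,\|c(u,w)\|.$$

Its modulus is at most $\|M\|\,\|F\Psi_L\|\,\|F\Psi_R\|$. Counting $O$ and $S_\alpha(u)$, the two vectors contain at most $2j+2$ insertions in total. Lemma 2 thus bounds the integrand by $2^{j+1}\Xi^2\|M\|$, and the sum over $j$ gives $2e^{2\kappa}\Xi^2\|M\|$.

The integrals over $v$ and $w$ each contribute at most $2\tau$, and the integral over $u$ contributes $2t$. Hence

$$|\partial_\mu\langle\!\langle1\rangle\!\rangle|\le8\,\Xi^2\tau^2t\,e^{2\kappa}\sum_\alpha\|R_\alpha\|.$$

Integrate over $\mu$ and take the supremum over unitaries $O$, which gives the trace norm. Equations (4) and (5) complete the proof. ∎

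For $G_\alpha=0$ the error vanishes, and we recover the embedding of Ref. [1]. For $G_\alpha\ne0$, the error is set by the *largest discarded singular value*, however many singular values are discarded.

The bound also reaches times much longer than the phonon correlation time. Put $\Gamma=\gamma^2\tau$, which bounds the scale of the golden-rule rates. Then Eq. (12) gives

$$\|\rho(t)-\rho_P(t)\|_1\le8\sqrt2\,n\,(\Xi/\gamma)^2\;\Gamma t\,e^{2\Gamma t}\;\tau\lambda_{r+1}. \tag{16}$$

For decaying correlations, and in case (b) or (c) of Lemma 2, the error at $t\sim1/\Gamma$ is of order $\tau\lambda_{r+1}$. When $P$ commutes with $c$, the exponential is absent and the error bound is linear in $t$.

### B. Spin dynamics with a finite set of modes

Theorem 1 retains the residual bath and allows a signed spectral density. Both features can be removed at polynomial cost. Suppose that all frequencies lie in $(0,\Omega]$, and take $\Xi$ from case (a) or (c) of Lemma 2. These two choices do not depend on the frequencies.

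**Theorem 2.** For integers $M\ge1$ and $r\ge0$, there is a time-independent Hamiltonian of the form (2) with at most $M(r+4n)$ thermal modes in total, including at most $n$ static ones, whose spin state $\rho'$ satisfies

$$\max_{u\le t}\|\rho(u)-\rho'(u)\|_1\le\sqrt2\,\Xi^2t^3\left(\frac{\Omega}{M}+\frac{8n\gamma}{\sqrt{r+1}}\right). \tag{17}$$

As $\varepsilon\to0$, accuracy $\varepsilon$ is therefore reached with $O(n^2\Omega\gamma^2\Xi^6t^9\varepsilon^{-3})$ modes, whatever the size of the original bath.

*Proof.* Absorb $W$ into $g_\alpha$ and $G_\alpha$, which leaves $\gamma$ and $\sigma$ unchanged. Round every frequency up to a multiple of $\Delta=\Omega/M$. Let $q'$ be the coordinates of an independent copy of the bath with the rounded frequencies, and let $c'$ be their correlation matrix. Since $\omega\,\partial_\omega\theta_\omega\le1/2$, Eq. (1) gives $|\partial_\omega c_\omega(u)|\le\frac32|u|$. Hence $\|c'(u)-c(u)\|\le\frac32\Delta|u|$.

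Couple the spin to $q^\varphi=q\cos\varphi+q'\sin\varphi$, which is again a model of the form (2). The contraction of $\partial_\varphi q^\varphi$ with $q^\varphi$ is $\sin\varphi\cos\varphi\,(c'-c)$, and it vanishes at equal times. Lemma 1 gives

$$\partial_\varphi\langle\!\langle1\rangle\!\rangle=-\sin\varphi\cos\varphi\iint_{\mathcal C}\langle\!\langle F(u)^T(c'-c)(u,v)F(v)\rangle\!\rangle.$$

The only spin insertion is $O$, so Lemma 2 supplies the factor $\sqrt2\,\Xi^2$. Also $\iint_{\mathcal C}\|c'-c\|\,|du||dv|\le2\Delta t^3$. Integration over $0\le\varphi\le\pi/2$ bounds the rounding error by $\sqrt2\,\Xi^2\Delta t^3$.

In the rounded model, let $E_j$ project onto the modes of frequency $j\Delta$. Choose $P$ to project onto $\bigoplus_{j=1}^ME_j\mathcal V$. This space contains $\mathcal V$ and has dimension at most $M(n+r)$. The projector commutes with $c'$, so $X=0$ and all modes outside its range decouple. Theorem 1, with $\kappa=0$ and $\tau\le t$, gives the second term of Eq. (17).

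By Eq. (8), the kernel $K=C[R]$ contains only the frequencies $0,\Delta,\dots,2M\Delta$. At each one, its weight is a real positive semidefinite $n\times n$ matrix, which can be generated by $n$ modes. The total number of modes is at most $M(n+r)+n(2M+1)\le M(r+4n)$. ∎

### C. Limits of mode reduction

We first show that neither the rate in Theorem 1 nor the Gaussian remainder can be improved away by a better choice of projector.

**Theorem 3.** Let $k\ge1$ and $0<\gamma t\le1/2$. There is a spin-1/2 model with $N=2k$ modes for which every projector of rank at most $k$, combined with any independent zero-mean Gaussian force, has error at least

$$\frac{(\gamma t)^3}{4\sqrt{2k}}. \tag{18}$$

Without a Gaussian force, the error is at least $(\gamma t)^2/6$, for every $k$.

*Proof.* Take $H_s=0$, $S=\sigma_z$, $g=0$, $G=(\gamma/\sqrt N)\,1$, and a common frequency $\omega$. Start the spin along the $x$ axis. We work in the limit $\omega\to0$. The final inequalities are strict, so they persist for small positive $\omega$.

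With $x=2\gamma t/\sqrt N$, each mode multiplies the coherence by

$$\ell=\mathbb E\,e^{-ix(z^2-1)/2}=e^{ix/2}(1+ix)^{-1/2},$$

where $z$ is standard Gaussian. The exact coherence factor is $\ell^N$. A projector of rank $k'\le k$ gives $\ell^{k'}$, and the Gaussian force multiplies this by $\exp[-2\int_0^t\!\int_0^t\operatorname{Re}K]$, which is real. The trace-norm error is the modulus of the difference between the two coherence factors.

Since $Nx^2\le1$, we have $|\ell|^N\ge e^{-1/4}$. Moreover,

$$\arg\ell=\tfrac12(x-\arctan x)\in[x^3/12,\;x^3/6].$$

The two factors therefore differ in phase by an angle $\psi\in[Nx^3/24,\,1/6]$. Their distance is at least $e^{-1/4}\sin\psi>(\gamma t)^3/(4\sqrt N)$.

Without the Gaussian force, their moduli differ by at least

$$e^{-1/4}\left[(1+x^2)^{N/8}-1\right]\ge e^{-1/4}Nx^2/16>(\gamma t)^2/6.\qquad∎$$

For $n=1$ and $\gamma t\le1/2$, Theorem 1 gives $O((\gamma t)^3r^{-1/2})$. Its worst-case dependence on both $r$ and $t$ is thus optimal in this regime.

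One might still hope to recover logarithmic mode counts by abandoning projection and refitting all frequencies and couplings. The next result excludes this.

Use units in which $\omega=\gamma=1$. The target consists of $N=2k$ modes of frequency one at zero temperature, with $g=0$ and $G=N^{-1/2}\,1$. The spin is $2$, with $H_s=0$ and $S=S_z/2$, and it starts in the equal superposition of its five levels.

A *harmonic substitute* is any model of the form (2) with the same spin Hamiltonian and coupling operator. It may have any number of modes at any temperature. We require only that its frequencies be at most $\bar\Omega$, its strength (3) be at most $\bar\gamma$, and its quadratic coupling matrix have rank at most $k$.

**Theorem 4.** Fix $\bar\Omega,\bar\gamma\ge1$ and $t>0$. There is a constant $c_0>0$, independent of $k$, such that any harmonic substitute with error at most $\varepsilon\le1/16$ throughout $[0,t]$ satisfies

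$$k\ge\frac{c_0}{\varepsilon\ln^4(1/\varepsilon)}. \tag{19}$$

*Proof.* Below, $C$ denotes constants that depend only on $\bar\Omega$, $\bar\gamma$ and $t$.

A thermal mode is equivalent to two vacuum modes of frequencies $\pm\omega$, with weights $(1\pm\theta_\omega)/2$. This replacement preserves the rank and norms of the couplings. We may therefore write either bath as $H_0=\sum_j\nu_ja_j^\dagger a_j$ in its vacuum, with $|\nu_j|\le\bar\Omega$ and $q_j=a_j+a_j^\dagger$.

*Step 1: the low moments must agree.* The coherences with the level $S_z=0$ are $L_s(u)/5$, where

$$L_s(u)=\langle0|e^{-iu(H_0+sB)}|0\rangle,\qquad s\in\{\pm\tfrac12,\pm1\}.$$

Since $L_s(-u)=\overline{L_s(u)}$, the two models give functions $L_s$ that differ by at most $5\varepsilon$ on $[-t,t]$.

On states with at most $p$ quanta, $H_0+sB$ has norm at most $(\bar\Omega+4\bar\gamma)(p+2)$, and it adds at most two quanta. The moments $m_j=\langle0|(H_0+sB)^j|0\rangle$ therefore satisfy $|m_j|\le A^jj!$, with $A=2(\bar\Omega+4\bar\gamma)$.

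Put $t_0=\min(t,1/(2A))$ and $J=\lceil\log_2(1/\varepsilon)\rceil$. On $[-t_0,t_0]$, each $L_s$ is within $2^{-J}\le\varepsilon$ of its Taylor polynomial of degree $J$. The two polynomials thus differ by at most $7\varepsilon$.

V. A. Markov's coefficient inequality [25] implies that a polynomial $f$ of degree at most $J$ obeys $|f^{(j)}(0)|\le J^j\max_{[-1,1]}|f|$. Hence $m_2$, $m_3$ and $m_4$ agree between the models to within $C\eta$, where $\eta=\varepsilon\ln^4(1/\varepsilon)$. Explicitly,

$$\begin{aligned}m_2&=s^2\langle B^2\rangle,\\ m_3&=s^2\langle BH_0B\rangle+s^3\langle B^3\rangle,\\ m_4&=s^2\langle BH_0^2B\rangle+2s^3\operatorname{Re}\langle BH_0B^2\rangle+s^4\langle B^4\rangle.\end{aligned}$$

The four values of $s$ separate these coefficients, so each coefficient agrees to within $C\eta$.

*Step 2: linear couplings cannot supply the skewness.* From now on, $g$ and $G$ denote the couplings of the substitute. In the target, $B|0\rangle$ has energy exactly $2$. By Step 1, the substitute therefore satisfies

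$$\|(H_0-2)B|0\rangle\|^2=\sum_jg_j^2(\nu_j-2)^2+\tfrac12\sum_{jl}G_{jl}^2(\nu_j+\nu_l-2)^2\le C\eta. \tag{20}$$

Multiply the identity $2=(\nu_j+\nu_l-2)-(\nu_j-2)-(\nu_l-2)$ by $g_jG_{jl}g_l$ and sum over $j$ and $l$. Cauchy–Schwarz and Eq. (20) give

$$|g^TGg|\le C\sqrt\eta. \tag{21}$$

*Step 3: the rank must be large.* The third and fourth cumulants of $B$ are

$$3g^TGg+\operatorname{tr}G^3\qquad\text{and}\qquad12|Gg|^2+3\operatorname{tr}G^4.$$

For the target they equal $N^{-1/2}$ and $3/N$. Step 1 and Eq. (21) therefore give

$$\operatorname{tr}G^3\ge N^{-1/2}-C\sqrt\eta,\qquad \operatorname{tr}G^4\le N^{-1}+C\eta.$$

Since $G$ has rank at most $k=N/2$, Hölder's inequality gives $\operatorname{tr}G^3\le k^{1/4}(\operatorname{tr}G^4)^{3/4}$. Consequently,

$$1-C\sqrt{N\eta}\le2^{-1/4}(1+CN\eta)^{3/4}.$$

This fails when $N\eta$ is below a positive constant, which proves Eq. (19). ∎

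The models of Theorem 2 are harmonic substitutes with $\bar\Omega=2\Omega$ and $\bar\gamma=\gamma$. At fixed time, bandwidth and coupling strength, the worst-case number of modes therefore lies between constant multiples of $\varepsilon^{-1}/\ln^4(1/\varepsilon)$ and $\varepsilon^{-3}$. The lower bound holds even when linearly coupled modes are not counted.

## IV. Summary

We have extended the SVD embedding of Ref. [1] to arbitrary two-phonon couplings, and replaced second-order agreement by a non-perturbative error bound. A number of primary modes independent of the size of the molecule or crystal suffices, provided that the discarded two-phonon spectral density is restored as a Gaussian bath. The error is controlled by the first discarded singular value, and its worst-case rate $r^{-1/2}$ is optimal for such projections. Finite Hamiltonian models exist with polynomially many modes in $1/\varepsilon$. In contrast to linear coupling, polynomial growth is unavoidable.

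Three limitations remain. The exponent for finite Hamiltonians is located only between one and three. Theorem 4 does not cover non-Hermitian auxiliary modes, unbounded spectra, or couplings that depend on time or momentum. Finally, the constants are worst-case values, so the number of modes needed for a particular molecule may be much smaller. That number can be bounded through Eq. (12) from the singular values of the computed second-derivative tensors.
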